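\documentclass[11pt,a4paper]{article}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb,natbib,hyperref}

\newtheorem{theo}{Theorem}[section]
\newtheorem{defi}[theo]{Definition}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{assu}{Assumption}
\newtheorem{exam}{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Et}{\mathbb{E}^{\theta}}
\newcommand{\Es}{\mathbb{E}^{\star}}
\newcommand{\PPs}{\mathbf{P}^{\star}}
\newcommand{\EEs}{\mathbf{E}^{\star}}
\newcommand{\QQ}{\mathbf{Q}}
\newcommand{\ts}{{\theta^{\star}}}
\newcommand{\htet}{\widehat\theta_n}
\newcommand{\w}{\omega}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\cF}{\mathcal{F}}

\begin{document}

\title{A counting proof of maximum likelihood consistency for ballistic random walk in random environment}
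\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A ballistic random walk in a parametric i.i.d.\ environment on $\Z$ is
observed until it hits a distant site $n$. We give a short elementary
proof of the theorem of Comets, Falconnet, Loukianov, Loukianova and
Matias that the maximum likelihood estimator is consistent. A fixed
wrong parameter beats the true one with exponentially small probability,
and the likelihood function essentially has only subexponentially many
possible forms, so a union bound concludes. The argument also yields
almost sure convergence and applies to sub-ballistic walks.
\end{abstract}

\section{Introduction}

Random walks in random environments (RWRE) go back to a model of DNA
replication due to \citet{Chernov}. In dimension one, their long-time
behaviour is well understood since the works of \citet{Sol} and
\citet{KKS}; see \citet{Zei} for a survey. The inverse problem, which is
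to recover the law of the environment from one trajectory, is more
recent and is partly motivated by DNA unzipping experiments.

A first solution was given by \citet{AdEn}, who estimate moments of this
law from the successive departures of the walk from the sites it visits.
For a parametric model and a ballistic walk, \citet{CFLLM} introduced a
maximum likelihood estimator and proved that it is consistent. Its
asymptotic normality and efficiency were obtained by \citet{FLM}.
Consistency was then established for sub-ballistic walks \citep{FGL},
for Markov environments \citep{ALM} and for walks with bounded jumps to
the left \citep{WZ}. Nonparametric estimators were studied by
\citet{DL}.

The proof of \citet{CFLLM} goes through a branching process with
immigration in random environment. One computes the limiting law of this
process, shows that it is positive recurrent, and applies the ergodic
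theorem to obtain a locally uniform limit for the normalised
log-likelihood. One then checks that this limit is finite, continuous
and maximal only at the true parameter, and concludes by the method of
\citet{Wald}. The later consistency proofs for transient walks that we
know of also rest on a branching representation and an ergodic theorem.

Here we prove the same theorem without any of these steps. We do not
show that the normalised log-likelihood converges, and we never take a
supremum of likelihoods over a neighbourhood. Two estimates are used
instead. First, a fixed wrong parameter has a larger likelihood than the
true one with exponentially small probability. This is because the
numbers of left steps made from the different sites before the first
right step are i.i.d., with a law that identifies the model. Second, the
likelihood function is determined by an unordered list of pairs of
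integers with total of order $n$, and there are only $\ee^{o(n)}$ such
lists. Two facts are taken from outside: Solomon's transience criterion,
which is already needed to define the estimator, and the fact that a law
on $[0,1]$ is determined by its moments.

These tools have earlier sources. Playing an exponential bound against
the number of values of a sufficient statistic is the method of types
\citep{Csi}. The closest use of it that we know is due to \citet{ADOS},
who control the profile maximum likelihood estimator of an i.i.d.\
sample by counting integer partitions; we borrow their idea and the word
``profile''. The use of the Hellinger affinity to bound testing errors
is classical \citep[see for instance][]{LeCam}. The first departures
from a site are among the statistics of \citet{AdEn}, and our
computation of the mean number of left steps is standard in the RWRE
literature. Our contribution is to combine these into a proof for the
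RWRE likelihood. We do not recover the limit of the normalised
log-likelihood or the invariant law of the branching process, which
remain useful for asymptotic normality.

Section~\ref{sect:def} describes the model and the estimator and states
the results, which are illustrated in Section~\ref{sect:ex}. The whole
proof of the consistency theorem is in Section~\ref{sect:cons}.
Section~\ref{sect:ext} derives two complements, on almost sure
convergence and on sub-ballistic walks.

\section{Definitions, assumptions and results}\label{sect:def}

\subsection{Random walk in random environment}

We write $\N=\{0,1,2,\dots\}$. Let $\Theta\subset\R^d$ be compact and
let $\{\nu_\theta:\theta\in\Theta\}$ be probability measures on $(0,1)$.
Given an environment $\w\in(0,1)^\Z$, the walk $X$ starts at $0$ and
jumps from $x$ to $x+1$ with probability $\w_x$ and to $x-1$ with
probability $1-\w_x$. Its law is the quenched law $P_\w$, with
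expectation $E_\w$. We denote by $\Et$ the expectation over an
environment with law $\nu_\theta^{\otimes\Z}$, and by
$\mathbf P^\theta=\Et[P_\w(\cdot)]$ the annealed law. Set
\[
\rho_x=\frac{1-\w_x}{\w_x},\qquad T_n=\inf\{t\in\N: X_t=n\}.
\]

\begin{assu}[Transience to the right]\label{a:trans}
For all $\theta\in\Theta$, $\log\rho_0$ is integrable under $\Et$ and
$\Et(\log\rho_0)<0$.
\end{assu}

\begin{assu}[Ballistic case]\label{a:bal}
For all $\theta\in\Theta$, $\Et(\rho_0)<1$.
\end{assu}

By \citet{Sol}, Assumption~\ref{a:trans} implies that $X_t\to+\infty$,
and hence that every $T_n$, $n\ge1$, is finite,
$\mathbf P^\theta$-almost surely. If Assumption~\ref{a:bal} also holds,
then
\begin{equation}\label{eq:sol}
\frac{T_n}{n}\xrightarrow[n\to\infty]{}
\frac{1+\Et(\rho_0)}{1-\Et(\rho_0)}
\qquad \mathbf P^\theta\text{-almost surely}.
\end{equation}
We use \eqref{eq:sol} only in Section~\ref{sect:ext}.

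\subsection{Construction of the estimator}

The observation is the path $X_{[0,T_n]}$, for some $n\ge1$. Let $L_x^n$
and $R_x^n$ be its numbers of left and right steps from the site $x$.
Each edge between $0$ and $n$ is crossed once more to the right than to
the left, so
\begin{equation}\label{eq:RL}
R_x^n=L_{x+1}^n+1\quad(0\le x<n),\qquad L_n^n=0.
\end{equation}

\begin{defi}[\citealp{CFLLM}]
For $u,v\in\N$ and $\theta\in\Theta$, put
\[
\phi_\theta(u,v)=\log\int_0^1a^{u+1}(1-a)^v\,\dd\nu_\theta(a),
\qquad
\ell_n(\theta)=\sum_{x=0}^{n-1}\phi_\theta(L_{x+1}^n,L_x^n).
\]
The estimator $\htet$ is any measurable choice of a maximiser of the
criterion $\ell_n$ on $\Theta$.
\end{defi}

By \eqref{eq:RL}, $\ell_n$ is the contribution of the sites
$0,\dots,n-1$ to the annealed log-likelihood. The first of the next two
assumptions ensures that a maximiser exists.

\begin{assu}[Continuity]\label{a:cont}
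For all $u,v\in\N$, the function $\theta\mapsto\phi_\theta(u,v)$ is
continuous.
\end{assu}

\begin{assu}[Identifiability]\label{a:ident}
The map $\theta\mapsto\nu_\theta$ is injective.
\end{assu}

\subsection{Consistency of the estimator}

Let $\ts\in\Theta$ be the true parameter. We write $\Es$ for the
corresponding expectation over the environment, and $\PPs$, $\EEs$ for
the annealed probability and expectation.

\begin{theo}[Consistency]\label{th:main}
Under Assumptions~\ref{a:trans} to~\ref{a:ident}, every choice of
$\htet$ converges to $\ts$ in $\PPs$-probability.
\end{theo}

This contains the main theorem of \citet{CFLLM}, where it is assumed in
addition that $\ts$ is an interior point of $\Theta$ and that
$\inf_\theta\Et[\log(1-\w_0)]>-\infty$. A few more lines give the
following.

\begin{theo}[Complements]\label{th:ext}
Suppose that Assumptions~\ref{a:trans}, \ref{a:cont} and~\ref{a:ident}
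hold.
\begin{itemize}
\item[i)] If $\Es(\rho_0)<1$, then $\htet\to\ts$, $\PPs$-almost surely.
\item[ii)] If $\Es(\rho_0^{\eta})<\infty$ for some $\eta>0$, then
$\htet\to\ts$ in $\PPs$-probability.
\end{itemize}
\end{theo}

Point ii) contains the sub-ballistic consistency theorem of \citet{FGL}
and shows that its uniform integrability assumption can be dropped.

\section{Examples}\label{sect:ex}

The two families below are those of \citet{CFLLM}. The parameter set may
now contain ballistic and sub-ballistic values together.

\begin{exam}[Two support points]
Take $\nu_\theta=p\delta_{a_1}+(1-p)\delta_{a_2}$ with
$\theta=(p,a_1,a_2)$. Let $\Theta$ be a compact subset of
$\{0<p<1,\ 0<a_1<a_2<1\}$ on which $\Et(\log\rho_0)<0$.
Assumptions~\ref{a:cont} and~\ref{a:ident} hold and $\rho_0$ is bounded,
so $\htet$ is consistent at every $\ts\in\Theta$. This includes the
Temkin model $a_2=1-a_1$, for which \citet{FGL} need a separate
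argument.
\end{exam}

\begin{exam}[Beta distribution]
Take for $\nu_\theta$ the Beta law with parameter
$\theta=(\alpha,\beta)$, in a compact subset of $\{\alpha>\beta>0\}$.
Assumptions~\ref{a:trans}, \ref{a:cont} and~\ref{a:ident} hold, and
$\Et(\rho_0^\eta)$ is finite for $0<\eta<\alpha$. Hence $\htet$ is
consistent, and the convergence is almost sure when
$\alpha^\star>\beta^\star+1$.
\end{exam}

\section{Consistency}\label{sect:cons}

For $\eps>0$, let
$\Theta_\eps=\{\theta\in\Theta:\|\theta-\ts\|\ge\eps\}$. We may assume
that this compact set is not empty. Theorem~\ref{th:main} is a
consequence of two propositions.

\begin{prop}\label{p:one}
Under Assumptions~\ref{a:trans}, \ref{a:cont} and~\ref{a:ident}, for
every $\eps>0$ there is $h<1$ such that
\[
\PPs\big(\ell_n(\theta)\ge\ell_n(\ts)\big)\le h^n
\qquad\text{for all }\theta\in\Theta_\eps\text{ and }n\ge1.
\]
\end{prop}

\begin{prop}\label{p:few}
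Under Assumptions~\ref{a:trans} and~\ref{a:bal}, for every $\delta>0$
and $b>1$ there are a constant $K$ and deterministic sets $\cF_n$ of
functions on $\Theta$ such that
\[
\#\cF_n\le Kb^n\quad\text{and}\quad\PPs(\ell_n\notin\cF_n)\le\delta
\qquad\text{for all }n\ge1.
\]
\end{prop}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Fix $\eps,\delta>0$. Take $h$ from Proposition~\ref{p:one}, then $b>1$
with $bh<1$, then $K$ and $\cF_n$ from Proposition~\ref{p:few}. For each
$f\in\cF_n$ that has a maximiser in $\Theta_\eps$, fix one such
maximiser $\theta_f$. These points are deterministic. If $\ell_n=f$ and
$\htet\in\Theta_\eps$, then $\theta_f$ is defined and
$\ell_n(\theta_f)\ge\ell_n(\ts)$. Therefore
\begin{equation}\label{eq:union}
\PPs(\htet\in\Theta_\eps,\ \ell_n\in\cF_n)
\le\sum_f\PPs\big(\ell_n(\theta_f)\ge\ell_n(\ts)\big)\le K(bh)^n.
\end{equation}
Thus $\limsup_n\PPs(\htet\in\Theta_\eps)\le\delta$, and $\delta$ is
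arbitrary.
\end{proof}

The two propositions are proved in Subsections~\ref{sect:one}
and~\ref{sect:few}, respectively.

\subsection{Comparison with a fixed parameter}\label{sect:one}

\begin{proof}[Proof of Proposition~\ref{p:one}]
Let $\QQ^\theta$ be the annealed law of the walk when the $\w_x$ are
independent, with law $\nu_\theta$ for $x\ge0$ and $\nu_\ts$ for $x<0$.
In particular $\QQ^{\ts}=\PPs$. Let $\gamma$ be a finite nearest
neighbour path from $0$ that ends at its first visit to $n$. The
quenched probability that the walk follows $\gamma$ is
$\prod_{x<n}\w_x^{R_x^n}(1-\w_x)^{L_x^n}$, where the steps are counted
along $\gamma$. Integrating and using \eqref{eq:RL}, we get
\begin{equation}\label{eq:lik}
\QQ^\theta(X_{[0,T_n]}=\gamma)=c(\gamma)\,\ee^{\ell_n(\theta)},
\end{equation}
where $\ell_n$ is evaluated on $\gamma$ and the factor $c(\gamma)$,
which comes from the negative sites, does not depend on $\theta$.

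On $\{T_n<\infty\}$, let $G_x$ be the number of left steps from $x$
before the first right step from $x$, for $0\le x<n$. The vector
$G=(G_0,\dots,G_{n-1})$ is a function of $X_{[0,T_n]}$. Given $\w$, we
can generate the walk by attaching to each site $x$ its own sequence of
independent coins, each showing ``right'' with probability $\w_x$, and
letting the $i$th departure from $x$ follow the $i$th coin. For
$k\in\N^n$, the event $\{T_n<\infty,\ G=k\}$ requires the sequence at
each site $0\le x<n$ to begin with $k_x$ times ``left'' followed by
``right''. Averaging over $\w$ gives
\begin{equation}\label{eq:G}
\QQ^\theta(T_n<\infty,\ G=k)\le\prod_{x=0}^{n-1}g_\theta(k_x),
\qquad\text{where } g_\theta(j)=\int_0^1a(1-a)^j\,\dd\nu_\theta(a).
\end{equation}

Now let $A_k=\{T_n<\infty,\ G=k,\ \ell_n(\theta)\ge\ell_n(\ts)\}$.
Summing \eqref{eq:lik} over the paths in $A_k$ shows that
$\PPs(A_k)\le\QQ^\theta(A_k)$. Hence
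$\PPs(A_k)\le\sqrt{\PPs(A_k)\,\QQ^\theta(A_k)}$. We apply \eqref{eq:G}
to both factors and sum over $k\in\N^n$ to obtain
\[
\PPs\big(\ell_n(\theta)\ge\ell_n(\ts)\big)\le H(\theta)^n,
\qquad\text{where } H(\theta)=\sum_{j\in\N}\sqrt{g_\theta(j)\,g_\ts(j)}.
\]

It remains to check that $h=\sup_{\Theta_\eps}H$ is less than $1$. Since
$\sum_{i\ge j}g_\theta(i)=\int_0^1(1-a)^j\,\dd\nu_\theta(a)$, the
sequence $g_\theta$ is a probability on $\N$ and determines the moments
of $\nu_\theta$. It therefore determines $\nu_\theta$, and also $\theta$
by Assumption~\ref{a:ident}. So
\[
1-H(\theta)=\frac12\sum_{j\in\N}\Big(\sqrt{g_\theta(j)}-\sqrt{g_\ts(j)}\Big)^2
\]
is positive on $\Theta_\eps$. Each term is continuous in $\theta$ by
Assumption~\ref{a:cont}, because $g_\theta(j)=\ee^{\phi_\theta(0,j)}$.
The sum is then lower semicontinuous and has a positive minimum on the
compact set $\Theta_\eps$.
\end{proof}

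\subsection{Counting the criterion functions}\label{sect:few}

\begin{proof}[Proof of Proposition~\ref{p:few}]
Call \emph{profile} any finitely supported map $N:\N^2\to\N$, and define
its size by $|N|=\sum_{u,v}(u+v+1)N(u,v)$. The observed profile is
\[
N_n(u,v)=\#\{0\le x<n:(L_{x+1}^n,L_x^n)=(u,v)\}.
\]
It determines the criterion, since
$\ell_n(\theta)=\sum_{u,v}N_n(u,v)\phi_\theta(u,v)$.

We first bound the mean of $|N_n|$. By the Markov property, $E_\w L_x^n$
and $E_\w R_x^n$ are respectively $1-\w_x$ and $\w_x$ times the expected
number of visits to $x$ before $T_n$. Together with \eqref{eq:RL}, this
gives $E_\w L_x^n=\rho_x(1+E_\w L_{x+1}^n)$ for $0\le x<n$ and almost
every $\w$. As $L_n^n=0$,
\begin{equation}\label{eq:mean}
E_\w L_x^n=\rho_x+\rho_x\rho_{x+1}+\dots+\rho_x\cdots\rho_{n-1}.
\end{equation}
With $m=\Es(\rho_0)<1$, we deduce that $\EEs L_x^n\le m/(1-m)$, whence
\[
\EEs|N_n|=\sum_{x=0}^{n-1}\EEs(L_{x+1}^n+L_x^n+1)\le n\,\frac{1+m}{1-m}.
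\]
By Markov's inequality, there is $C>0$ such that
$\PPs(|N_n|>Cn)\le\delta$ for all $n$.

Let $\cF_n$ be the set of functions
$\theta\mapsto\sum_{u,v}N(u,v)\phi_\theta(u,v)$ with $|N|\le Cn$, so
that $\PPs(\ell_n\notin\cF_n)\le\delta$. With $s=b^{-1/C}\in(0,1)$, we
have
\begin{equation}\label{eq:count}
\#\cF_n\le\#\{N:|N|\le Cn\}\le\sum_N s^{|N|-Cn}
=b^n\prod_{u,v\in\N}\frac1{1-s^{u+v+1}}.
\end{equation}
The product is a finite constant $K$, because
$\sum_{u,v}s^{u+v+1}<\infty$.
\end{proof}

\section{Complements}\label{sect:ext}

\subsection{Almost sure convergence}

\begin{proof}[Proof of Theorem~\ref{th:ext} i)]
Fix $\eps>0$ and choose $h$ and $b$ as in the proof of
Theorem~\ref{th:main}. Define $\cF_n$ as in Subsection~\ref{sect:few},
with a constant $C$ larger than the limit in \eqref{eq:sol} at
$\theta=\ts$. By \eqref{eq:RL},
$|N_n|=\sum_{x=0}^{n-1}(R_x^n+L_x^n)\le T_n$. Hence, almost surely,
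$\ell_n\in\cF_n$ for all large $n$. The bounds \eqref{eq:count} and
\eqref{eq:union} still hold, and the latter is summable in $n$. By the
Borel--Cantelli lemma, almost surely $\htet\notin\Theta_\eps$ for all
large $n$.
\end{proof}

\subsection{Sub-ballistic walks}

\begin{proof}[Proof of Theorem~\ref{th:ext} ii)]
Assumption~\ref{a:bal} was used only for Proposition~\ref{p:few}, so it
is enough to recover the conclusion of that proposition. As
$\eta\downarrow0$, the variable $(\rho_0^\eta-1)/\eta$ decreases to
$\log\rho_0$, and it is integrable for small $\eta$. Since
$\Es(\log\rho_0)<0$, we can fix $\eta\in(0,1]$ with
$m:=\Es(\rho_0^\eta)<1$. Redefine the size of a profile as
$|N|=\sum_{u,v}(u+v+1)^\eta N(u,v)$. Jensen's inequality,
\eqref{eq:mean} and the subadditivity of $t\mapsto t^\eta$ give
\[
\EEs\big[(L_x^n)^\eta\big]\le\Es\big[(E_\w L_x^n)^\eta\big]\le\frac m{1-m},
\]
so that, by subadditivity again, $\EEs|N_n|\le n(1+m)/(1-m)$. The count
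\eqref{eq:count} holds with the exponent $(u+v+1)^\eta$ in place of
$u+v+1$. The product is still finite, because
$\sum_{j\ge1}j\,s^{j^\eta}<\infty$ for every $s\in(0,1)$.
\end{proof}

\end{document}
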